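\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathbf k}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathscr A}
\newcommand{\seed}{\mathscr S}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\tB}{\widetilde B}
\newcommand{\Bup}{\mathbf B^{\mathrm{up}}}
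\newcommand{\Jex}{J_{\mathrm{ex}}}
\newcommand{\gmod}{\mbox{-}\mathrm{gmod}}
\newcommand{\rr}{\mathbf r}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\hc}{\mathbin{\nabla}}
\newcommand{\cls}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Top}{Top}

\title[Monoidal categorification from exchange relations]
{Monoidal categorification of cluster algebras from the exchange relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kang, Kashiwara, Kim and Oh that
modules over a symmetric Khovanov--Lauda--Rouquier algebra provide a monoidal
categorification of the quantum cluster algebra $A_q(\n(w))$.
We show that if a cluster in the Grothendieck ring consists of real simple
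modules, then the exchange relation alone forces each mutated variable to be a
real simple module. No module has to be constructed, either for the first
mutations or for the later ones. It follows that the quantum cluster monomials
lie in the upper global basis up to powers of $q^{1/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our aim is a short proof of the monoidal categorification theorem for the
unipotent quantum coordinate ring $A_q(\n(w))$, where $w$ is an element of the
Weyl group of a symmetric Kac--Moody algebra $\g$.

One of the motivations of Fomin and Zelevinsky \cite{FZ02} for cluster algebras
was the expectation that cluster monomials belong to the upper global
(dual canonical) basis. Quantum cluster algebras were defined in \cite{BZ05}.
Gei\ss, Leclerc and Schr\"oer \cite{GLS13} found such a structure on
$A_q(\n(w))$, and Kimura \cite{Kim12} showed that this ring is spanned by a part
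of the upper global basis $\Bup$. The \emph{quantization conjecture} of these two
papers says that each quantum cluster monomial lies in $q^{\Z/2}\Bup$.

Hernandez and Leclerc \cite{HL10} proposed to treat such questions by realizing
cluster monomials as simple objects of a monoidal category. For $A_q(\n(w))$ the
category is a subcategory $\C_w$ of the category $R\gmod$ of finite-dimensional
graded modules over a Khovanov--Lauda--Rouquier (KLR) algebra. Kang, Kashiwara,
Kim and Oh \cite{KKKO18} proved that $\C_w$ is a monoidal categorification, and
so settled the conjecture. Their proof has two halves. In \cite[\S7]{KKKO18}
they show that a seed which can be mutated once in every direction, an
\emph{admissible pair}, can be mutated indefinitely; this is done by building the
modules for two successive mutations. In \cite[\S\S8--11]{KKKO18} they build the
first mutations of the initial seed, using global bases of the quantum coordinate
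ring and of the modified quantum group, generalized T-systems and determinantial
modules. The versions of their criterion in \cite{CW19,KKOP20} also take the
first mutations as a hypothesis.

Qin approached the conjecture through common triangular bases, first for a
class of Weyl group elements \cite{Qin17} and then for all $w$ in all
symmetrizable types \cite{Qin20}. That route uses tropical transformations of
degrees and the quantum twist automorphism. Fei and Liu \cite{FL26} have a new
construction of these bases, and McNamara \cite{McN21} reaches non-symmetric
types from the symmetric ones by folding. Sakamoto \cite{Sak26} recently showed
that every maximal commuting family of real prime modules in $\C_w$ can be
mutated indefinitely. He works in categories already known to be monoidal
categorifications, and draws on \cite{KK19,KKOP24}.

\medskip
We replace both halves of the proof in \cite{KKKO18} by a single argument of
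about one page. Let $R$ be a symmetric KLR algebra over any field, and let $\C$
be a full monoidal subcategory of $R\gmod$ closed under subquotients, extensions
and grading shifts. Put $\cls M=q^{-(\wt M,\wt M)/4}[M]$. A simple module $M$ is
\emph{real} if $M\circ M$ is simple. Quantum seeds are normalized as in
\eqref{eq:compatible} below.

\begin{mainone}[Theorem \ref{th:criterion}]
Suppose that the Grothendieck ring of $\C$ coincides with a quantum cluster
algebra after extension of scalars to $\Q(q^{1/2})$. If the variables of one
cluster have the form $\cls M$ with $M$ self-dual and real simple, then all
quantum cluster monomials have this form, and all exchange relations come from
short exact sequences in $\C$.
\end{mainone}

For $\C_w$ the hypotheses were known before \cite{KKKO18}. We therefore recover
its main result.

\begin{maintwo}[Theorem \ref{th:Cw}]
Let the base field have characteristic $0$. For every symmetric Kac--Moody
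algebra and every $w$, the category $\C_w$ is a monoidal categorification of the
quantum cluster algebra structure on $A_q(\n(w))$. Its initial seed is
admissible, and the quantization conjecture holds.
\end{maintwo}

The idea is as follows. Let $X_k=\cls M$ be a cluster variable, and expand its
mutation $X_k'$ in the basis of simple modules. Both $X_kX_k'$ and $X_k'X_k$
involve only two simple modules, namely the two monomials of the exchange
relation. Write $\La(M,N)$ for the degree of the R-matrix
$M\circ N\to N\circ M$. Left multiplication by $X_k$ preserves the terms on which
$\La(M,\,\cdot\,)$ is largest, and right multiplication preserves those on which
$\La(\,\cdot\,,M)$ is largest. So the two maxima for $X_k'$ can be read off from
the exchange relation. Each is attained once, and their sum is $2$. On the other
hand, $\La(M,N)+\La(N,M)\ge0$ for every simple $N$. This leaves room for a second
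term in $X_k'$ only if $X_k$ divides one of the two monomials, and the Laurent
phenomenon forbids that.

The facts on convolution products in Section \ref{sec:leading} are not ours.
They come from \cite{KKKO15} and \cite[\S4.1]{KKKO18}, and we prove them again
from the basic properties of R-matrices. The device of comparing the two maxima
appears in \cite[Theorem 4.1.3]{KKKO18}, for an element which $q$-commutes with a
real module. What is new, to our knowledge, is its application to the exchange
relation, which makes admissibility a conclusion instead of a hypothesis. We take
definitions and normalizations from \cite{KKKO18}, but none of the results first
proved there. We do not discuss the conjecture of Leclerc, which is obtained
there along the way.

Section \ref{sec:KLR} lists what we quote about KLR algebras, and
Section \ref{sec:leading} describes leading terms of products.
Section \ref{sec:cluster} fixes the language of quantum cluster algebras and
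monoidal seeds. The two Main Theorems are proved in
Sections \ref{sec:criterion} and \ref{sec:Cw}.

\section{KLR algebras and R-matrices}\label{sec:KLR}

\subsection{KLR algebras}
Fix a symmetric generalized Cartan matrix $(a_{ij})$, and give the root lattice
the form $(\alpha_i,\alpha_j)=a_{ij}$. For $\beta$ in the positive root cone, let
$R(\beta)$ be the KLR algebra over a field $\kk$, with its usual generators
$e(\nu)$, $x_a$, $\tau_a$ \cite{KL09,KL11,R08}. We assume that it is
\emph{symmetric}: the defining polynomials $Q_{ij}(u,v)$ depend only on $u-v$.

Unless stated otherwise, a \emph{module} is a finite-dimensional graded module
over some $R(\beta)$, and its weight is $\wt M=-\beta$. The grading shift is
$(qM)_n=M_{n-1}$. The convolution product $\circ$ makes
$R\gmod=\bigoplus_\beta R(\beta)\gmod$ a monoidal category. We use the following
standard facts \cite{KL09,KL11,R08,LV11}.
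\begin{enumerate}[(K1)]
\item Convolution is exact in each variable, and the Grothendieck ring
$K(R\gmod)$ is a domain.
\item The graded dual satisfies
$(M\circ N)^*\simeq q^{(\wt M,\wt N)}N^*\circ M^*$.
\item Each simple module is a shift of a unique self-dual one. As ungraded
modules, the self-dual simple modules are simple, pairwise non-isomorphic, and
have only scalar endomorphisms.
\end{enumerate}
We write $M\sim N$ if $M\simeq q^nN$ for some $n\in\Z$.

Since $(\beta,\beta)$ is even, the \emph{normalized class}
$\cls M=q^{-(\wt M,\wt M)/4}[M]$ lies in $\Z[q^{\pm1/2}]\otimes K(R\gmod)$, and
\begin{equation}\label{eq:product}
\cls M\cls N=q^{(\wt M,\wt N)/2}\cls{M\circ N}.
\end{equation}
By (K2), the rules $\overline{q^{1/2}}=q^{-1/2}$ and
$\overline{\cls M}=\cls{M^*}$ define a ring anti-automorphism of
$\Q(q^{1/2})\otimes K(R\gmod)$. If $S$ is self-dual and simple, then
$q^c\cls S$ is bar-invariant only for $c=0$.

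\begin{lemma}[{\cite[Lemma 3.1]{KKKO15}}]\label{lem:sandwich}
Let $U\subset M_1\circ M_2$ and $V\subset M_2\circ M_3$ be submodules.
\begin{enumerate}[\rm(i)]
\item If $U\circ M_3\subset M_1\circ V$, then some submodule $Z\subset M_2$
satisfies $U\subset M_1\circ Z$ and $Z\circ M_3\subset V$.
\item If $M_1\circ V\subset U\circ M_3$, then some submodule $Z\subset M_2$
satisfies $V\subset Z\circ M_3$ and $M_1\circ Z\subset U$.
\end{enumerate}
\end{lemma}
Here $Z$ is not required to be graded. The two parts are exchanged by the
involution of $R(\beta)$ that reverses each $\nu$ and sends $x_a$ to $x_{n+1-a}$
and $\tau_a$ to $-\tau_{n-a}$, where $n$ is the height of $\beta$. Twisting by
this involution reverses convolution products.

\subsection{R-matrices}
Let $z$ be an indeterminate of degree $2$. For a module $M$, let $M_z$ be
$\kk[z]\otimes M$ with each $x_a$ acting as $x_a+z$. The products $M_z\circ N$ and
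$N\circ M_z$ are free over $\kk[z]$, and specialize at $z=0$ to $M\circ N$ and
$N\circ M$. For non-zero $M$ and $N$, Kang, Kashiwara and Kim
\cite[\S\S1.3, 1.4 and Proposition 1.6.2]{KKK18} construct $\kk[z]$-linear
homomorphisms
\[
R_{M_z,N}\colon M_z\circ N\to N\circ M_z,\qquad
R_{N,M_z}\colon N\circ M_z\to M_z\circ N
\]
with the following properties. A dot denotes composition.
\begin{enumerate}[(R1)]
\item They are non-zero, functorial in $N$ and homogeneous. Their degrees depend
only on the weights, and are congruent to $(\wt M,\wt N)$ modulo $2$.
\item We have $R_{M_z,N\circ N'}=(N\circ R_{M_z,N'})\cdot(R_{M_z,N}\circ N')$, and
likewise $R_{N\circ N',M_z}=(R_{N,M_z}\circ N')\cdot(N\circ R_{N',M_z})$.
\item If $M$ and $N$ are simple, then $R_{N,M_z}\cdot R_{M_z,N}$ is
multiplication by a non-zero monomial in $z$.
\end{enumerate}
Divide each map by the largest possible power of $z$ and put $z=0$. This gives
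non-zero homomorphisms
\[
\rr_{M,N}\colon M\circ N\to N\circ M,\qquad
\rr_{N,M}\colon N\circ M\to M\circ N,
\]
whose degrees are denoted by $\La(M,N)$ and $\La(N,M)$. Putting the parameter
on $N$ gives the same maps up to sign \cite[(1.11)]{KKKO15}. The degrees do not
change under grading shifts, and
\begin{equation}\label{eq:parity}
\La(M,N)\equiv\La(N,M)\equiv(\wt M,\wt N)\pmod 2.
\end{equation}

\begin{lemma}\label{lem:nonneg}
For simple $M$ and $N$ we have $\La(M,N)+\La(N,M)\ge0$. In the case of equality,
$\rr_{M,N}$ and $\rr_{N,M}$ are bijective.
\end{lemma}
\begin{proof}
By (R3), the composite of the two divided maps is $cz^j$ with $c\ne0$ and
$j\ge0$, and its degree $2j$ is the sum in question. If $j=0$, then
$\rr_{N,M}\cdot\rr_{M,N}=c$. The two convolution products have the same
dimension.
\end{proof}

\begin{lemma}\label{lem:subquotient}
The map $\rr_{M,N}$ sends $M\circ N'$ into $N'\circ M$ for each submodule
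$N'\subset N$. For a non-zero subquotient $S$ of $N$ we have
$\La(M,S)\le\La(M,N)$, with equality if and only if the induced map
$M\circ S\to S\circ M$ is non-zero. The same holds with the order of the factors
reversed.
\end{lemma}
\begin{proof}
Let $z^{-s}R_{M_z,N}$ be the divided map. It sends $M_z\circ N'$ into
$N'\circ M_z$, because $R_{M_z,N}$ does and $(N/N')\circ M_z$ has no $z$-torsion.
On $M_z\circ S$ it induces $z^{-s}R_{M_z,S}$. Hence $R_{M_z,S}$ vanishes to order
at least $s$, and to order exactly $s$ if and only if the induced map is non-zero
at $z=0$. Finally, $R_{M_z,S}$ and $R_{M_z,N}$ have the same degree.
\end{proof}

\section{Leading terms of convolution products}\label{sec:leading}

\emph{Throughout this section, $M$ is a real simple module.}

\subsection{Heads}
For a simple module $N$, put
\[
M\hc N=(M\circ N)/\Ker\rr_{M,N},\qquad N\hc M=(N\circ M)/\Ker\rr_{N,M}.
\]
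The next proposition combines \cite[Theorem 3.2, Corollary 3.7]{KKKO15} and
\cite[Theorem 4.1.1]{KKKO18}. The proof follows the method of those papers.

\begin{prop}\label{prop:head}
Let $N$ and $N'$ be simple modules.
\begin{enumerate}[\rm(i)]
\item The module $M\hc N$ is simple, and $\La(M,M\hc N)=\La(M,N)$.
\item Each composition factor $S$ of $\Ker\rr_{M,N}$ has $\La(M,S)<\La(M,N)$.
\item If $M\hc N\sim M\hc N'$, then $N\sim N'$.
\end{enumerate}
The same statements hold for $N\hc M$, $\rr_{N,M}$ and $\La(\,\cdot\,,M)$.
\end{prop}
\begin{proof}
Let $E$ be any non-zero module, and put $\rr=\rr_{M,E}$. Since $M\circ M$ is
simple, $\rr_{M,M}$ is a non-zero scalar. So (R2) gives, up to a non-zero scalar,
\begin{equation}\label{eq:MME}
\rr_{M,M\circ E}=M\circ\rr,\qquad\text{and hence}\quad \La(M,M\circ E)=\La(M,E).
\end{equation}
By Lemma \ref{lem:subquotient}, every submodule $U\subset M\circ E$ satisfies
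$M\circ\rr(U)\subset U\circ M$. Lemma \ref{lem:sandwich}\,(ii), applied with
$V=\rr(U)$, now shows:
\begin{equation}\label{eq:key}
\text{if $\rr(U)\ne0$, then $U\supset M\circ Z$ for some submodule
$0\neq Z\subset E$.}
\end{equation}

(i) Take $E=N$ and put $U_0=\Ker\rr$, which is a proper submodule. By
\eqref{eq:key} it contains every proper submodule of $M\circ N$, so $M\hc N$ is
simple. If $\La(M,M\hc N)<\La(M,N)$, then \eqref{eq:MME} and
Lemma \ref{lem:subquotient} give $M\circ\rr(M\circ N)\subset U_0\circ M$. Since
$\rr\ne0$ and $N$ is simple, Lemma \ref{lem:sandwich}\,(ii) yields
$M\circ N\subset U_0$, a contradiction.

(ii) The map $M\circ\rr$ vanishes on $M\circ U_0$. Apply \eqref{eq:MME} and
Lemma \ref{lem:subquotient}.

(iii) After shifting $N'$ we may identify $M\hc N$ and $M\hc N'$ with one module
$H$. Then $N$ and $N'$ have the same weight, and $\La(M,N)=\La(M,N')$ by (i). So
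for $E=N\oplus N'$ we have $\rr=\rr_{M,N}\oplus\rr_{M,N'}$, whose image has
length $2$. Let $U$ be the kernel of the sum $M\circ E\to H$ of the two
projections. It contains neither $M\circ N$ nor $M\circ N'$. If $N\not\sim N'$,
then every non-zero submodule of $E$ contains $N$ or $N'$, so $\rr(U)=0$ by
\eqref{eq:key}. Thus $\rr$ factors through the simple module $H$, which is
absurd.

For the last assertion, reverse all the products and use
Lemma \ref{lem:sandwich}\,(i).
\end{proof}

\subsection{Leading terms}
Write a non-zero element of $\Q(q^{1/2})\otimes K(R\gmod)$ as
$\phi=\sum_Sc_S\cls S$, where $S$ runs over the self-dual simple modules. Put
$\Supp\phi=\{S\mid c_S\ne0\}$. Let $\Top_M(\phi)$ be the subset of $\Supp\phi$ on
which $\La(M,S)$ is largest, and let $\Top'_M(\phi)$ be the subset on which
$\La(S,M)$ is largest. In the next statement, a simple module is identified with
its self-dual shift.

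\begin{corollary}\label{cor:top}
The map $N\mapsto M\hc N$ is a bijection from $\Top_M(\phi)$ to
$\Top_M(\cls M\phi)$. It preserves $\La(M,\,\cdot\,)$, and corresponding
coefficients differ by a power of $q^{1/2}$. Likewise, $N\mapsto N\hc M$ is a
bijection from $\Top'_M(\phi)$ to $\Top'_M(\phi\cls M)$ which preserves
$\La(\,\cdot\,,M)$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:head}\,(i) and (ii), $\cls M\phi$ is the sum of the terms
$c_N\cls{M\hc N}$ for $N\in\Top_M(\phi)$, each multiplied by a power of $q^{1/2}$,
and of terms with smaller $\La(M,\,\cdot\,)$. By (iii), the former terms involve
distinct simple modules. The other side is symmetric.
\end{proof}

\begin{corollary}[{cf.\ \cite[Corollary 4.1.4]{KKKO18}}]\label{cor:commute}
Let $N$ be a simple module with $[M][N]=q^n[N][M]$. Then $M\circ N$ is simple, and
$\La(N,M)=-\La(M,N)=n$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:head}\,(i) and (ii), $M\hc N$ is the only composition
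factor of $M\circ N$ that is a shift of $M\hc N$. It embeds in
$q^{-\La(M,N)}N\circ M$, whose class is $q^{-\La(M,N)-n}[M\circ N]$. Hence
$\La(M,N)=-n$. By symmetry $\La(N,M)=n$. Now $\rr_{M,N}$ is bijective by
Lemma \ref{lem:nonneg}, so $M\circ N=M\hc N$.
\end{proof}

\section{Quantum cluster algebras and monoidal seeds}\label{sec:cluster}

\subsection{Quantum seeds}
We follow \cite{BZ05}, with the signs of \cite[\S5]{KKKO18}. Fix finite sets
$\Jex\subset J$. A \emph{quantum seed} $\seed=(\{X_i\}_{i\in J},L,\tB)$ consists of
a skew-symmetric integer $J\times J$ matrix $L=(\la_{ij})$, an integer
$J\times\Jex$ matrix $\tB=(b_{ik})$ with skew-symmetric principal part, and
elements $X_i$ of a skew field over $\Q(q^{1/2})$ which generate a quantum torus
with relations $X_iX_j=q^{\la_{ij}}X_jX_i$. We always require
\begin{equation}\label{eq:compatible}
\sum_{j\in J}\la_{ij}b_{jk}=2\delta_{ik}\qquad(i\in J,\ k\in\Jex).
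\end{equation}
The torus has a basis $\{X^\ba\}_{\ba\in\Z^J}$ with $X^{\be_i}=X_i$ and
\[
X^\ba X^\bc=q^{\la(\ba,\bc)/2}X^{\ba+\bc},\qquad
\la(\ba,\bc)=\sum_{i,j}a_i\la_{ij}c_j .
\]
The $X^\ba$ with $\ba\in\Z_{\ge0}^J$ are the \emph{cluster monomials} of $\seed$.

For a given $k\in\Jex$, put
\[
\bb_\pm=\bigl(\max(\pm b_{ik},0)\bigr)_{i\in J},\qquad
l_\pm=\la(\be_k,\bb_\pm).
\]
By \eqref{eq:compatible} we have
\begin{equation}\label{eq:gap}
l_+-l_-=2,
\end{equation}
and in particular $\bb_+\ne\bb_-$. The \emph{mutation} $\mu_k(\seed)$ replaces
$X_k$ by $X_k'=X^{\bb_+-\be_k}+X^{\bb_--\be_k}$, and $(L,\tB)$ by the pair
$(\mu_kL,\mu_k\tB)$ of \cite[\S3]{BZ05}. It is again a quantum seed satisfying
\eqref{eq:compatible}, and $\mu_k\mu_k(\seed)=\seed$. The exchange relations are
\begin{equation}\label{eq:exchange}
\begin{aligned}
X_kX_k'&=q^{l_+/2}X^{\bb_+}+q^{l_-/2}X^{\bb_-},\\
X_k'X_k&=q^{-l_+/2}X^{\bb_+}+q^{-l_-/2}X^{\bb_-}.
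\end{aligned}
\end{equation}
As $b_{kk}=0$, the $X^{\bb_\pm}$ are cluster monomials of both $\seed$ and
$\mu_k(\seed)$.

The \emph{quantum cluster algebra} $\A$ is the $\Z[q^{\pm1/2}]$-algebra generated
by the variables of all seeds obtained from $\seed$ by mutations; frozen
variables are not inverted. By the Laurent phenomenon
\cite[Corollary 5.2]{BZ05}, it lies in the quantum torus of each of its seeds.

\begin{lemma}\label{lem:nondiv}
No cluster monomial of $\mu_k(\seed)$ belongs to
$X_k\cdot(\Q(q^{1/2})\otimes\A)$.
\end{lemma}
\begin{proof}
In the torus of $\mu_k(\seed)$, the element $X_k$ is a sum of two distinct
monomials. Its product with a non-zero Laurent polynomial therefore has distinct
lexicographically highest and lowest terms.
\end{proof}

\subsection{Monoidal categorification}
From now on, $\C$ is a full monoidal subcategory of $R\gmod$ closed under
subquotients, extensions and grading shifts. We recall the definitions of
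\cite[\S\S6.2, 7.1]{KKKO18} in this setting.

A \emph{quantum monoidal seed} consists of a pair $(L,\tB)$ as above and simple
objects $M_i$ of $\C$ $(i\in J)$, of weights $d_i$, such that
\begin{enumerate}[(S1)]
\item every convolution product of the $M_i$ is simple, and
$M_i\circ M_j\simeq q^{\la_{ij}}M_j\circ M_i$;
\item $\la_{ij}\equiv(d_i,d_j)\pmod2$;
\item $\sum_ib_{ik}d_i=0$ for all $k\in\Jex$.
\end{enumerate}
Put $X_i=\cls{M_i}$. For $\ba\in\Z_{\ge0}^J$, let $M(\ba)$ be the simple module
with $\cls{M(\ba)}=X^\ba$; it is written $\bigodot_iM_i^{\odot a_i}$ in
\cite{KKKO18}. The seed \emph{admits a mutation} in direction $k$ if there is a
simple object $M_k'$ of $\C$, of weight $d_k'=\wt M(\bb_+)-d_k$, with two
properties. First, there are exact sequences
\begin{equation}\label{eq:ses}
\begin{gathered}
0\to qM(\bb_+)\to q^{m_k}M_k\circ M_k'\to M(\bb_-)\to0,\\
0\to qM(\bb_-)\to q^{m_k'}M_k'\circ M_k\to M(\bb_+)\to0,
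\end{gathered}
\end{equation}
where $m_k=\bigl((d_k,d_k')-l_-\bigr)/2$ and $m_k'=\bigl((d_k,d_k')+l_+\bigr)/2$.
Second, replacing $M_k$ by $M_k'$ and $(L,\tB)$ by $(\mu_kL,\mu_k\tB)$ gives a
quantum monoidal seed again.

\begin{definition}
We call $\C$ a \emph{monoidal categorification} of $\A$ if
$\Z[q^{\pm1/2}]\otimes K(\C)=\A$ and some seed of $\A$ is given by the normalized
classes of a quantum monoidal seed which admits all sequences of mutations.
\end{definition}

Two simple modules $M$ and $N$ \emph{commute} if $\La(M,N)+\La(N,M)=0$. A pair
$(\{M_i\},\tB)$ is \emph{admissible} if the $M_i$ are commuting self-dual real
simple objects and, for each $k\in\Jex$, some self-dual simple object $M_k'$
commutes with all $M_i$ $(i\ne k)$ and fits into the first sequence of
\eqref{eq:ses} with $m_k=\bigl(\La(M_k,M_k')+(d_k,d_k')\bigr)/2$.

\section{Mutation of real seeds}\label{sec:criterion}

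\emph{In this section we assume that
\begin{equation}\label{eq:hyp}
\K:=\Q(q^{1/2})\otimes K(\C)=\Q(q^{1/2})\otimes\A
\end{equation}
for a quantum cluster algebra $\A$.} The ring $\K$ is a domain, is graded by
weights, and is stable under the bar involution.

\subsection{Real seeds}
\begin{definition}
A seed of $\A$ is \emph{real} if its variables are $X_i=\cls{M_i}$ for self-dual
real simple objects $M_i$ of $\C$.
\end{definition}

\begin{lemma}\label{lem:monomials}
Each cluster monomial $X^\ba$ of a real seed equals $\cls{M(\ba)}$ for a
self-dual real simple object $M(\ba)$ of $\C$. Moreover,
\[
\La(M(\ba),M_i)=-\La(M_i,M(\ba))=\la(\be_i,\ba),
\]
and the $M_i$ satisfy {\rm(S1)} and {\rm(S2)}.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:commute} and induction on the number of factors, every
convolution product of the $M_i$ is simple. In particular each such product is
real. The corollary also gives the values of $\La$. As $X^\ba$ is bar-invariant,
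it is the normalized class of the self-dual shift of the corresponding product.
Simple modules with equal classes are isomorphic, which gives (S1), and (S2)
follows from \eqref{eq:parity}.
\end{proof}

\subsection{Mutation}
The following proposition is the core of the paper.

\begin{prop}\label{prop:mutation}
Let $\seed$ be a real seed and let $k\in\Jex$. Then $X_k'=\cls{M_k'}$ for a
self-dual real simple object $M_k'$ of $\C$. Furthermore, $M(\bb_+)$ and
$M(\bb_-)$ have the same weight, $\La(M_k,M_k')=-l_-$, and there are exact
sequences \eqref{eq:ses}.
\end{prop}
\begin{proof}
Put $M=M_k$, $P=M(\bb_+)$ and $Q=M(\bb_-)$. By \eqref{eq:hyp}, $\phi:=X_k'$ lies
in $\K$, and \eqref{eq:exchange} shows that
\[
\Supp(\cls M\phi)=\Supp(\phi\cls M)=\{P,Q\}.
\]
If $P$ and $Q$ had different weights, a homogeneous component of the first
relation in \eqref{eq:exchange} would give $\cls P\in X_k\K$, against
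Lemma \ref{lem:nondiv}. So they have the same weight, and $\phi$ is homogeneous.

\medskip\noindent
\emph{Step 1: $\phi$ is the class of a simple module.}
Lemma \ref{lem:monomials} gives
\[
\La(M,Q)=-l_->-l_+=\La(M,P),\qquad \La(P,M)=l_+>l_-=\La(Q,M).
\]
Hence $\Top_M(\cls M\phi)=\{Q\}$ and $\Top'_M(\phi\cls M)=\{P\}$. By
Corollary \ref{cor:top} we obtain the following.
\begin{enumerate}[(a)]
\item The set $\Top_M(\phi)$ has a single element $M'$. It satisfies
$\La(M,M')=-l_-$ and $M\hc M'\sim Q$, and its coefficient in $\phi$ is a power of
$q^{1/2}$.
\item Every $N\in\Supp\phi$ satisfies $\La(N,M)\le l_+$. Equality holds for
exactly one $N$, and this one satisfies $N\hc M\sim P$.
\end{enumerate}
Suppose that $\Supp\phi$ contains some $N\ne M'$. Since $N$ and $M'$ have the same
weight, (a) and \eqref{eq:parity} give $\La(M,N)\le-l_--2$. By
Lemma \ref{lem:nonneg}, (b) and \eqref{eq:gap},
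\[
0\le\La(M,N)+\La(N,M)\le(-l_--2)+l_+=0.
\]
So equality holds throughout. Then $\rr_{N,M}$ is bijective and $\La(N,M)=l_+$,
whence
\[
M\circ N\sim N\circ M=N\hc M\sim P .
\]
This means that $\cls P\in X_k\K$, against Lemma \ref{lem:nondiv}.

Therefore $\phi=q^c\cls{M'}$ with $c\in\frac12\Z$. Applying the bar involution to
the first relation in \eqref{eq:exchange} and comparing with the second, we get
$\overline\phi X_k=\phi X_k$. Hence $\overline\phi=\phi$ and $c=0$. We put
$M_k'=M'$.

\medskip\noindent
\emph{Step 2: the exact sequences.}
By \eqref{eq:product} and \eqref{eq:gap}, the relations \eqref{eq:exchange} become
\[
q^{m_k}[M\circ M']=q[P]+[Q],\qquad q^{m_k'}[M'\circ M]=q[Q]+[P].
\]
So both products have length $2$. By (a) and (b), the first has a shift of $Q$ as
a quotient, and the second has a shift of $P$ as a quotient. This gives
\eqref{eq:ses}.

\medskip\noindent
\emph{Step 3: $M'$ is real} (compare \cite[Proposition 3.2.20]{KKKO18}).
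The modules $P$ and $Q$ are real, and their classes $q$-commute with $\cls{M'}$
because all three are cluster monomials of $\mu_k(\seed)$. By
Corollary \ref{cor:commute}, $P\circ M'$ and $Q\circ M'$ are simple. By Step 2
they are, up to shifts, the two composition factors of $M\circ M'\circ M'$.

Suppose that $M'\circ M'$ has a submodule $Z$ other than $0$ and itself. By (K1),
$M\circ Z$ is a non-zero proper submodule of $M\circ M'\circ M'$, so it is a shift
of $P\circ M'$ or of $Q\circ M'$. Up to a power of $q^{1/2}$, the element
$X_k\cls Z$ is then a cluster monomial of $\mu_k(\seed)$. This contradicts
Lemma \ref{lem:nondiv}.
\end{proof}

\begin{theorem}\label{th:criterion}
Assume \eqref{eq:hyp}, and assume that one seed of $\A$ is real.
\begin{enumerate}[\rm(i)]
\item Every seed of $\A$ is real. Its modules form an admissible pair, and a
quantum monoidal seed which admits all sequences of mutations.
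\item Every quantum cluster monomial is the normalized class of a self-dual real
simple object of $\C$. In particular $\A\subset\Z[q^{\pm1/2}]\otimes K(\C)$, and
if equality holds, then $\C$ is a monoidal categorification of $\A$.
\item The normalized class of any simple object of $\C$ is a Laurent polynomial
with coefficients in $\Z_{\ge0}[q^{\pm1/2}]$ in any seed.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:mutation} and induction, all seeds are real. Conditions
(S1) and (S2), the commutation required for admissibility, and (ii) follow from
Lemma \ref{lem:monomials}. Condition (S3), the sequences \eqref{eq:ses} and the
value of $m_k$ required for admissibility are in Proposition \ref{prop:mutation}.

For (iii) we argue as in \cite[Proposition 2.2]{HL10}. Given a simple object $S$,
choose $\bc\in\Z_{\ge0}^J$ such that $\cls SX^\bc=\sum_{\ba\ge0}c_\ba X^\ba$. Up to
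a power of $q^{1/2}$, the left side is the class of $S\circ M(\bc)$, and the
$c_\ba$ are the graded multiplicities of the simple modules $M(\ba)$ in it.
\end{proof}

\begin{remark}
The criterion of \cite{KKKO18} assumes \eqref{eq:hyp} for the seed attached to an
admissible pair. That seed is real by definition. It also has the normalization
\eqref{eq:compatible}, rather than another positive constant in place of $2$.
Indeed, the exact sequence of the pair shows that $\cls{M_k'}$ is a power of
$q^{1/2}$ times
\[
q^{1-l_+/2}X^{\bb_+-\be_k}+q^{-l_-/2}X^{\bb_--\be_k},
\]
and bar-invariance forces $l_+-l_-=2$. Thus Theorem \ref{th:criterion} contains
\cite[Theorem 7.1.3]{KKKO18} and assertions (i)--(iii) of
\cite[Corollary 7.1.4]{KKKO18}, over any base field.
\end{remark}

\section{Monoidal categorification of \texorpdfstring{$A_q(\n(w))$}{Aq(n(w))}}
\label{sec:Cw}

\emph{In this section $\kk$ has characteristic $0$.}

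\subsection{The quantum cluster algebra structure}
Let $\g$ be the Kac--Moody algebra of $(a_{ij})$, with Weyl group $W$ and
fundamental weights $\varpi_i$. Let $A_q(\n)$ be the graded dual of $U_q^+(\g)$,
with the product normalized as in \cite[\S8.2]{KKKO18}, and let $\Bup$ be its upper
global basis. For a dominant integral weight $\la$ and $\mu,\zeta\in W\la$, the
\emph{unipotent quantum minor} $D(\mu,\zeta)\in A_q(\n)$ is the matrix coefficient
$x\mapsto(xu_\mu,u_\zeta)$, where $u_\mu$ and $u_\zeta$ are the extremal global
basis vectors of the irreducible module $V(\la)$.

Fix a reduced expression $w=s_{i_1}\cdots s_{i_r}$. (In \cite{GLS13,KKKO18} the
word is read in the opposite order, which only exchanges $w$ and $w^{-1}$.) Put
$w_t=s_{i_1}\cdots s_{i_t}$ and, for $1\le t\le r$,
\[
D_t=D(w_t\varpi_{i_t},\varpi_{i_t}),\qquad
E_t=D(w_t\varpi_{i_t},w_{t-1}\varpi_{i_t}),\qquad
d_t=w_t\varpi_{i_t}-\varpi_{i_t}.
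\]
The $E_t$ are the dual PBW root vectors, and $A_q(\n(w))$ is the $\Q(q)$-algebra
that they generate. We quote four results, all earlier than \cite{KKKO18}.
\begin{enumerate}[(Q1)]
\item There is a $\Z[q^{\pm1}]$-algebra isomorphism from $K(R\gmod)$ to the
$\Z[q^{\pm1}]$-span of $\Bup$, which takes the self-dual simple modules bijectively
to $\Bup$ \cite{KL09,R08,VV11,R12}. We treat it as an identification.

\item For $u\in W$ and dominant integral $\la$, we have $D(u\la,\la)\in\Bup$ and
$D(u\la,\la)^2\in q^\Z D(2u\la,2\la)$; see \cite{Kas93}, \cite[(9.13)]{BZ05} and
\cite[\S6]{Kim12}.

\item The set $\Bup(w)=\Bup\cap A_q(\n(w))$ is a basis of $A_q(\n(w))$ and contains
the $E_t$. Its $\Z[q^{\pm1}]$-span is the $\Z[q^{\pm1}]$-algebra generated by the
$E_t$ \cite[\S4, Theorems 4.25 and 4.29]{Kim12}.

\item The elements $q^{-(d_t,d_t)/4}D_t$ are the variables of a quantum seed
$\seed_w$ satisfying \eqref{eq:compatible}. Its quantum cluster algebra $\A_w$
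satisfies
\[
\Q(q^{1/2})\otimes\A_w=\Q(q^{1/2})\otimes A_q(\n(w)),
\]
and each $E_t$ is a cluster variable up to a power of $q^{1/2}$
\cite[Proposition 10.1, \S12 and Theorem 12.3]{GLS13}.
\end{enumerate}
The translation of (Q4) into the present normalization, and the exchange matrix
$\tB$ of $\seed_w$, can be found in \cite[\S11.1]{KKKO18}. We shall not need the
entries of $\tB$.

\subsection{The category \texorpdfstring{$\C_w$}{Cw}}
Let $\C_w$ be the smallest full monoidal subcategory of $R\gmod$ which is closed
under subquotients, extensions and grading shifts and contains the simple modules
with classes $E_1,\dots,E_r$. By (Q1) and (Q3), the composition factors of products
of these modules are exactly the shifts of the simple modules with classes in
$\Bup(w)$. Hence
\begin{equation}\label{eq:KCw}
K(\C_w)=\bigoplus_{b\in\Bup(w)}\Z[q^{\pm1}]\,b .
\end{equation}
By (Q2) and (Q4) we have $D_t\in\Bup(w)$. Let $M_t$ be the self-dual simple object
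of $\C_w$ with class $D_t$; it is the determinantial module $\mathsf M(t,0)$ of
\cite{KKKO18}.

\begin{theorem}\label{th:Cw}
We have $\Z[q^{\pm1/2}]\otimes K(\C_w)=\A_w$, and $\C_w$ is a monoidal
categorification of $\A_w$. The pair $(\{M_t\}_{1\le t\le r},\tB)$ is admissible.
Every quantum cluster monomial of weight $\mu$ belongs to
$q^{-(\mu,\mu)/4}\Bup(w)$.
\end{theorem}
\begin{proof}
By \eqref{eq:KCw} and (Q4), condition \eqref{eq:hyp} holds for $\C_w$ and $\A_w$.
By (Q2) we have $[M_t\circ M_t]\in q^\Z\Bup$, so $M_t$ is real by (Q1). Thus
$\seed_w$ is a real seed, and Theorem \ref{th:criterion} applies. It gives
$\A_w\subset\Z[q^{\pm1/2}]\otimes K(\C_w)$. The opposite inclusion holds because
$K(\C_w)$ is generated by the $E_t$, by (Q3), and these lie in $\A_w$, by (Q4).
The other assertions now follow from Theorem \ref{th:criterion} and (Q1).
\end{proof}

\end{document}
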